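\documentclass[preprint,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\begin{frontmatter}
\title{Perfect photon blockade from the center-of-mass motion of a trapped atom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the photon statistics of a cavity containing a trapped two-level atom, with couplings linear in the cavity field and without a weak-driving approximation. For an atom at rest, the stationary correlation $g^{(2)}(0)$ can never vanish. For a moving atom, we show that first-order sideband couplings can be matched to a drive of any strength so that the cavity never holds two photons. Then $g^{(2)}(0)=0$ exactly, at finite coupling, and the mean photon number can be arbitrarily close to one. The blockade is reached exponentially fast from any initial temperature. The residual correlation is at most linear in the heating rate and quadratic in tuning errors. The delayed correlation grows as the fourth power of the delay.
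\end{abstract}
\end{frontmatter}

\section{Introduction}

Optical nonlinearity at the level of single photons underlies many sources of nonclassical light, and cavity quantum electrodynamics is a natural setting for it. Its simplest signature is photon blockade, in which one photon in a cavity prevents the entry of a second \cite{Imamoglu,Birnbaum}. A stationary blockade is judged by the mean photon number $\bar n$ and the equal-time correlation $g^{(2)}(0)$. An ideal source has $\bar n=1$ and $g^{(2)}(0)=0$.

Conventional blockade uses an anharmonic spectrum and becomes perfect only at infinite coupling. Interference blockade \cite{Liew,Bamba} becomes perfect only at vanishing drive. For a driven cavity with a two-level emitter, $g^{(2)}(0)$ then falls no faster than $\bar n$ \cite{Qiao}. Zhang \emph{et al.}\ \cite{Zhang} proposed to use the center-of-mass (COM) motion of a trapped atom, through a three-body coupling of atom, photon and phonon. They found a small but finite $g^{(2)}(0)$ for weak driving, strong coupling and a zero-temperature phonon bath. Motional nonlinearities and their sensitivity to temperature are also studied in Refs.~\cite{Komar,Neumeier,Arguello}. Three-body couplings have since led to much brighter schemes \cite{Lu,Zhao,Liu}. Lu and L\"u \cite{Lu} bring $\bar n$ close to one, but their $g^{(2)}(0)$ vanishes only as an inverse power of the coupling. Liu \emph{et al.}\ \cite{Liu} obtain a photon flux proportional to the cube root of the tolerated correlation. An exact blockade was found by Roberts and Clerk \cite{Roberts} and developed in Ref.~\cite{Lingenfelter}. It requires a drive that is nonlinear in the cavity field. The blockaded cavity is then a coherently driven two-level system, with stationary occupation below $1/2$.

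In this paper we show that the COM motion makes the blockade exact. We keep the system, the losses and the three-body coupling of Ref.~\cite{Zhang}, drive the atom instead of the cavity, and add further carrier and first-sideband couplings. The idea of cancelling one matrix element exactly is that of Ref.~\cite{Roberts}. Here the cancellation is produced by the phonon, so the Hamiltonian stays linear in the cavity field and $\bar n$ can approach one. We know of no earlier scheme that combines these properties. Section 2 shows that an atom at rest cannot give perfect blockade. Section 3 solves the moving-atom model, treats imperfect cooling, and derives the delayed correlation. Section 4 concludes.

\section{Equal-time correlation for an atom at rest}

We set $\hbar=1$ and consider master equations
\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_jL[c_j]\rho,\qquad
L[c]\rho=2c\rho c^\dagger-c^\dagger c\rho-\rho c^\dagger c .
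\end{equation}
The evolution between jumps is generated by $K=H-i\sum_jc_j^\dagger c_j$. For the cavity mode $a$,
\begin{equation}
\bar n=\av{a^\dagger a},\qquad g^{(2)}(0)=\av{a^{\dagger2}a^2}/\bar n^2 .
\end{equation}
We call the blockade \emph{perfect} if $\bar n>0$ and $g^{(2)}(0)=0$ in a stationary state.

Call a subspace \emph{invariant} if $K$ and all $c_j$ map it into itself. We need two standard facts \cite{Ticozzi,Baumgartner}. First, let $P$ project on an invariant subspace and let $Q=1-P$. Since $QKP=Qc_jP=0$, the adjoint generator obeys $\mathcal L^\dagger P=-\mathcal L^\dagger Q=Q(\mathcal L^\dagger P)Q$. Hence
\begin{equation}
\frac{d}{dt}\Tr(P\rho)=2\sum_j\Tr\bigl(Pc_jQ\rho Qc_j^\dagger\bigr)\ge0 ,
\label{flux}
\end{equation}
and population never leaves the subspace. Second, the support of a stationary state is invariant. Indeed, if $\rho\ket u=0$, then $\bra u\mathcal L\rho\ket u=0$ gives $\bra uc_j\rho=0$, and then $\bra u\mathcal L\rho=0$ gives $\bra uK\rho=0$.

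The most general linear coupling of a fixed two-level atom to the cavity is
\begin{equation}
H=\Delta a^\dagger a+H_A+a^\dagger X+aX^\dagger ,
\label{rest}
\end{equation}
with $2\times2$ matrices $H_A=H_A^\dagger$ and $X$. It includes the detuned Jaynes--Cummings model, counter-rotating terms, and drives on both atom and cavity. We allow cavity loss $\kappa L[a]$, with $\kappa>0$, and arbitrary atomic jump operators $c_j$. Put $K_A=H_A-i\sum_jc_j^\dagger c_j$, summed over the atomic jumps.

Suppose that the blockade is perfect, and let $\mathcal S$ be the support of the stationary state. It contains a vector $\ket1\ket\chi+\ket0\ket\phi$ with $\chi\ne0$, and no vector with a multiphoton component. Applying $K$ produces the component $\sqrt2\ket2X\ket\chi$, so
\begin{equation}
X\ket\chi=0 .
\label{kernel}
\end{equation}
Also $X\neq0$, since otherwise the cavity would empty. Thus every one-photon component in $\mathcal S$ is proportional to $\chi$, which we normalize. Applying $a$ shows that $\ket0\ket\chi\in\mathcal S$. There are two cases.

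If $\chi$ is a common eigenvector of $K_A$ and the atomic $c_j$, then $\ket0\ket\chi$ spans an invariant subspace. By Eq.~(\ref{flux}) its population grows at a rate of at least $2\kappa\bar n$, which contradicts stationarity.

Otherwise one of these operators maps $\chi$ to an independent vector. Then $\mathcal S$ contains all zero-photon states, and therefore also $\ket1\ket\chi$. Applying the corresponding $K$ or $c_j$ to this state gives a one-photon component that is not proportional to $\chi$, again a contradiction.

Hence \emph{no model of the form (\ref{rest}) gives perfect blockade, for any drive or coupling.} Condition (\ref{kernel}) also excludes the moving-atom scheme of Ref.~\cite{Zhang}. There $X=\mathcal E+gb\sigma^-$, where $\mathcal E\ne0$ is the cavity drive and $b$ annihilates a phonon. This operator is invertible, because $(b\sigma^-)^2=0$. We therefore use the motion but leave the cavity undriven.

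\section{Photon statistics with center-of-mass motion}

\subsection{The model and equal-time correlation}

Consider an atom in a harmonic trap of frequency $\nu$. Its two long-lived levels $\ket g$ and $\ket e$ are split by $\omega_e$ and connected by Raman transitions, and $\sigma^-=\ket g\bra e$. A laser of frequency $\omega_j$, together with the cavity mode of frequency $\omega_a$, gives a term
\[
a^\dagger O_j\,u_j(x)\,e^{-i\omega_jt}+\mathrm{H.c.}
\]
Here $O_j$ is an atomic operator and $u_j$ is a product of mode functions \cite{Dimer,Stute}. As in Ref.~\cite{Zhang}, we expand to first order in $x\propto b+b^\dagger$ and keep the resonant terms. The four tones
\[
\omega_a-\omega_e,\qquad \omega_a-\omega_e-\nu,\qquad \omega_a+\omega_e-\nu,\qquad \omega_a-\nu
\]
select $a^\dagger\sigma^-$, $a^\dagger b\sigma^-$, $a^\dagger b\sigma^+$ and $a^\dagger b$, respectively. We also drive the ordinary carrier and red sideband of the atom \cite{Leibfried}. With a suitable choice of laser phases, the interaction-picture Hamiltonian is
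\begin{align}
H&=-\Omega\sigma^++(g_0a^\dagger+\Omega_rb^\dagger)\sigma^-+a^\dagger b\,M+\mathrm{H.c.},
\label{H}\\
M&=g\sigma^-+g'\sigma^++i\mu ,\notag
\end{align}
with real amplitudes. The term $g\,a^\dagger b\sigma^-$ is the coupling of Ref.~\cite{Zhang}, and the dissipators are also the same:
\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa L[a]\rho+\gamma L[\sigma^-]\rho+\Gamma L[b]\rho .
\label{ME}
\end{equation}
We take $\kappa,\Omega>0$ and $\gamma,\Gamma\ge0$. Write $g_0=\lambda\sin\theta$ and $\Omega_r=\lambda\cos\theta$, with $\lambda>0$ and $0<\theta<\pi/2$, and let $N=a^\dagger a+b^\dagger b$.

In the basis $\ket{n_a,n_b,i}$ of photon number, phonon number and atomic level, define
\begin{align}
\ket G&=\ket{0,0,g},&\ket D&=\sin\theta\ket{1,0,g}+\cos\theta\ket{0,1,g},\notag\\
\ket E&=\ket{0,0,e},&\ket{D_\perp}&=\cos\theta\ket{1,0,g}-\sin\theta\ket{0,1,g}.
\end{align}
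Let $\mathcal V$ be the span of $\ket G$, $\ket E$ and $\ket D$. The only nonzero jumps from these three states are
\begin{equation}
a\ket D=\sin\theta\ket G,\qquad b\ket D=\cos\theta\ket G,\qquad\sigma^-\ket E=\ket G .
\label{jumps}
\end{equation}
With $\tk=\kappa\sin^2\theta+\Gamma\cos^2\theta$, direct application of $K$ gives
\begin{align}
K\ket G={}&-\Omega\ket E,\qquad
K\ket E=-\Omega\ket G-i\gamma\ket E+\lambda\ket D,\notag\\
K\ket D={}&\lambda\ket E-i\tk\ket D+i\bigl[\mu-(\kappa-\Gamma)\sin\theta\cos\theta\bigr]\ket{D_\perp}\notag\\
&+(g'\cos\theta-\Omega\sin\theta)\ket{1,0,e}+(g\sin\theta-\Omega\cos\theta)\ket{0,1,e}.
\label{K}
\end{align}
No truncation has been made. Thus $\mathcal V$ is invariant if and only if
\begin{equation}
g=\Omega\cot\theta,\qquad g'=\Omega\tan\theta,\qquad\mu=(\kappa-\Gamma)\sin\theta\cos\theta .
\label{match}
\end{equation}
We impose these conditions from now on. Since $a^2$ annihilates $\mathcal V$, \emph{a system that starts in $\mathcal V$ obeys}
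\begin{equation}
\av{a^{\dagger2}a^2}_t=0\qquad\text{for all }t\ge0,
\label{zero}
\end{equation}
\emph{for all values of $\Omega$, $\lambda$, $\theta$ and the decay rates.}

The mechanism can be read from Eq.~(\ref{K}). An emission shares one quantum between photon and phonon. A second emission requires the atom to be excited again. The carrier does this in each component of $\ket D$, but a three-body term reaches the same final state from the other component, and the two amplitudes cancel. The coupling $\mu$ keeps unequal losses from distorting $\ket D$. It balances a coherent coupling against a dissipative one, as in nonreciprocal systems \cite{Metelmann}.

For $\theta=\pi/4$ the cancellation takes a simple operator form. With $d=(a+b)/\sqrt2$, $f=(a-b)/\sqrt2$ and $\sigma_x=\sigma^++\sigma^-$,
\begin{align}
K={}&\bigl[g(d^\dagger d-f^\dagger f)-\Omega\bigr]\sigma_x+\lambda(d^\dagger\sigma^-+d\sigma^+)\notag\\
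&-i\tk N-2i\mu d^\dagger f-i\gamma\sigma^+\sigma^- .
\end{align}
Once empty, the mode $f$ stays empty. The atom then feels a drive $g\,d^\dagger d-\Omega$, which switches off at one quantum. Choosing instead $g=g'=\Omega/n_0$ confines the system to $d^\dagger d+\sigma^+\sigma^-\le n_0$, which is an exact $n_0$-photon blockade.

We now find the stationary state in $\mathcal V$. Label $\ket G$, $i\ket E$, $\ket D$ by $1,2,3$. Equation~(\ref{ME}) becomes
\begin{gather}
\dot\rho=A\rho+\rho A^T+2(\gamma\rho_{22}+\tk\rho_{33})\ket G\bra G,\label{three}\\
A=\begin{pmatrix}0&-\Omega&0\\ \Omega&-\gamma&-\lambda\\0&\lambda&-\tk\end{pmatrix}.\notag
\end{gather}
Put $\Lambda=\lambda^2+\gamma\tk$. The characteristic polynomial of $A$ is
\[
s^3+(\gamma+\tk)s^2+(\Omega^2+\Lambda)s+\tk\Omega^2 .
\]
Since $(\gamma+\tk)(\Omega^2+\Lambda)>\tk\Omega^2$, its roots have negative real parts. A stationary state must therefore be proportional to $\int_0^\infty e^{At}\ket G\bra Ge^{A^Tt}dt$. This state $\rho_s$ is real and unique, and in finite dimension a unique stationary state attracts all others \cite{Schirmer}. Its elements obey
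\begin{subequations}
\begin{align}
\lambda\rho_{23}&=\tk\rho_{33},\\
\Omega\rho_{12}&=\gamma\rho_{22}+\tk\rho_{33},\\
\tk\rho_{13}&=\lambda\rho_{12}-\Omega\rho_{23},\\
(\tk+\gamma)\rho_{23}&=\Omega\rho_{13}+\lambda(\rho_{22}-\rho_{33}),\\
\Omega(\rho_{11}-\rho_{22})&=\lambda\rho_{13}+\gamma\rho_{12}.
\end{align}
\end{subequations}
The first four equations give $\rho_{22}$, and the last gives $\rho_{11}$:
\begin{equation}
\frac{\rho_{22}}{\rho_{33}}=\frac{\tk}{\lambda^2}\Bigl(\tk+\frac{\Omega^2}{\tk+\gamma}\Bigr),\qquad
\frac{\rho_{11}-\rho_{22}}{\rho_{33}}=\frac{\Lambda}{\lambda^2}\Bigl(\frac{\Lambda}{\Omega^2}+\frac{\gamma}{\tk+\gamma}\Bigr)-1 .
\end{equation}
Normalization fixes $p_D=\rho_{33}$, and we obtain
\begin{equation}
\begin{gathered}
g^{(2)}(0)=0,\qquad \bar n=p_D\sin^2\theta,\\
p_D=\lambda^2\left[2\tk^2+\frac{2\tk\Omega^2+\gamma\Lambda}{\tk+\gamma}+\frac{\Lambda^2}{\Omega^2}\right]^{-1}.
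\end{gathered}
\label{main}
\end{equation}

Two examples show the range of this result. First take
\begin{equation}
\gamma=\Gamma=0,\qquad\Omega=\tk=\kappa\sin^2\theta,\qquad\lambda=\sqrt2\,\tk,\qquad0<\theta\le\pi/4 .
\label{family}
\end{equation}
Then $p_D=1/4$, and the cavity is the only loss channel. At $\theta=\pi/4$ all six amplitudes in Eq.~(\ref{H}) equal $\kappa/2$, and $\bar n=1/8$. Perfect blockade therefore does not need strong coupling. By comparison, the blockade dips of Ref.~\cite{Zhang}, at $g=50\kappa$, have $\bar n\approx2\times10^{-3}$ and a finite $g^{(2)}(0)$.

Second, take any $\Gamma$, and choose $\tan^2\theta=r$, $\Omega=\gamma=r^2\tk$ and $\lambda^2=r^3\tk^2$. Here $\gamma$ is an adjustable optical pumping rate. Equation~(\ref{main}) gives $1/p_D=1+4/r+O(r^{-2})$, so
\begin{equation}
g^{(2)}(0)=0,\qquad\bar n=1-5/r+O(r^{-2})\qquad(r\to\infty).
\end{equation}
This is coherent population trapping in the dark state $\Omega\ket D+\lambda\ket G$. The mean photon number approaches its largest possible value, and the blockade is perfect at every finite $r$.

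\subsection{Imperfect cooling and tuning errors}

An imperfectly cooled atom does not start in $\mathcal V$, and noise can push it out again. To treat both effects on the full Hilbert space, assume
\begin{equation}
\Gamma>0,\qquad\text{or}\qquad\Gamma=0\ \text{ and }\ |g-g'|<2\mu .
\label{cool}
\end{equation}
In the second case the cavity alone cools the atom. The family (\ref{family}) is of this kind, since it has $0<g'\le g=\mu$.

We will show that \emph{every initial state with finite $\av{N^3}$ converges to $\rho_s$, and}
\begin{equation}
\av{a^{\dagger2}a^2}_t\le Ce^{-\alpha t}\av{(1+N)^3}_0 .
\label{decay}
\end{equation}
Here and below, $C$ and $\alpha$, with or without subscripts, are positive constants independent of the state and of time. The value of $C$ may change from line to line.

The \emph{degree} of an operator will mean its degree as a polynomial in $a,a^\dagger,b,b^\dagger$ with atomic coefficients. A Hermitian operator of degree $m$ is bounded by $C(1+N)^{m/2}$. The proof of Eq.~(\ref{decay}) has three steps and adapts the method of Harris's ergodic theorem \cite{Hairer}.

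\emph{The energy stays bounded.} Let $N_\beta=N-\beta(a^\dagger b+b^\dagger a)$, with $0\le\beta<1$. This operator commutes with $N$ and lies between $(1-\beta)N$ and $(1+\beta)N$. Using $[a^\dagger b,b^\dagger a]=a^\dagger a-b^\dagger b$, we find that $\mathcal L^\dagger N_\beta$ equals
\begin{equation}
R=-2\kappa a^\dagger a-2\Gamma b^\dagger b+\beta Z(a^\dagger a-b^\dagger b)+\beta(\kappa+\Gamma)(a^\dagger b+b^\dagger a)
\end{equation}
plus terms of degree one. The matrix $Z=i(M^\dagger-M)$ has eigenvalues $2\mu\pm(g-g')$. If $\Gamma>0$, take $\beta=0$. If $\Gamma=0$, the smaller eigenvalue $z$ of $Z$ is positive. The inequality $\kappa(a^\dagger b+b^\dagger a)\le(2\kappa^2/z)a^\dagger a+(z/2)b^\dagger b$ then gives
\[
R\le-\bigl(2\kappa-\beta\|Z\|-2\beta\kappa^2/z\bigr)a^\dagger a-(\beta z/2)\,b^\dagger b ,
\]
and we take $\beta>0$ small. In both cases $R$ is bounded above by a negative multiple of $N_\beta$.

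For $p=2q+1$, reordering operators shows that $\mathcal L^\dagger N_\beta^p$ equals $pN_\beta^qRN_\beta^q$ plus terms of degree at most $2p-1$. Thus $W_p=1+N_\beta^p$ satisfies
\begin{equation}
\mathcal L^\dagger W_p\le-\alpha_0W_p+C\qquad(p=3,5).
\label{drift}
\end{equation}
In particular, these moments remain finite.

\emph{Every state can reach $\mathcal V$.} Let $P$ project on $\mathcal V$ and let $Q=1-P$. Suppose that a pure state $\ket\psi\perp\mathcal V$ has no population in $\mathcal V$ after a time $t_0>0$. By Eq.~(\ref{flux}) it has none at earlier times. Every term of the quantum-jump expansion is positive, so
\begin{equation}
\bra\psi e^{iK^\dagger t_1}a^\dagger e^{iK^\dagger t_2}\cdots a^\dagger e^{iK^\dagger t_j}\ket v=0
\end{equation}
for all $\ket v\in\mathcal V$ and $t_1+\dots+t_j\le t_0$. Differentiating at $t_1=\dots=t_j=0$, we see that $\ket\psi$ is orthogonal to the space generated from $\mathcal V$ by $a^\dagger$ and $K^\dagger$. That space is also closed under
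\begin{equation}
[K^\dagger,a^\dagger]-i\kappa a^\dagger=g_0\sigma^++b^\dagger M^\dagger .
\end{equation}
The matrix $M$ is invertible, because $\det M=-\mu^2-\Omega^2$. Starting from $\ket G$ and $\ket E$, induction on $n_b$ shows that the space contains all $\ket{0,n_b,i}$. Applying $a^\dagger$ gives all basis states, so $\ket\psi=0$.

\emph{The approach is exponential.} Let $\Phi_t=e^{t\mathcal L^\dagger}$ and $U=QW_3Q$. We have $Q\le U\le2W_3+C$, because $\mathcal V$ is finite dimensional. By invariance, $\Phi_t(U)$ and $\Phi_t(Q)$ vanish on $\mathcal V$. Integrating Eq.~(\ref{drift}) and projecting with $Q$ gives
\begin{equation}
\Phi_t(U)\le2e^{-\alpha_0t}U+C_1Q .
\label{Ubound}
\end{equation}
Fix $t_0$ by $2e^{-\alpha_0t_0}=1/4$, and put $F=Q-\Phi_{t_0}(Q)\ge0$. By the previous step, $F$ has no null vector in $\mathcal V^\perp$. For small enough $\zeta>0$ it follows that
\begin{equation}
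F+\tfrac14\zeta U\ge2\zeta C_1Q .
\label{gap}
\end{equation}
Otherwise there would be unit vectors in $\mathcal V^\perp$ with $\av F\to0$ and $\av{W_3}\le8C_1$. Vectors of bounded energy have a convergent subsequence, and its limit would be a null vector of $F$. Equations (\ref{Ubound}) and (\ref{gap}) give
\[
\Phi_{t_0}(Q+\zeta U)\le(1-\zeta C_1)Q+\tfrac12\zeta U .
\]
So $Q+\zeta U$ contracts by a fixed factor in each interval $t_0$. Using Eq.~(\ref{Ubound}) for the remaining time, we get
\begin{equation}
\Phi_t(U)\le Ce^{-\alpha t}U .
\label{expo}
\end{equation}
Since $a^2P=0$, we have $a^{\dagger2}a^2\le CU$, and Eq.~(\ref{decay}) follows. Moreover $\av Q_t\to0$, so at late times the state is close in trace norm to a state in $\mathcal V$. That state relaxes to $\rho_s$, and the evolution does not increase trace distance. Hence $\rho(t)\to\rho_s$.

For a thermal initial state with $\bar m$ phonons, the right side of Eq.~(\ref{decay}) is at most $C(1+\bar m)^3e^{-\alpha t}$. The initial temperature therefore has no effect on the final blockade. It costs only a waiting time of order $\ln(1+\bar m)$.

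We next add persistent imperfections,
\begin{equation}
\mathcal L'=\mathcal L-i\epsilon[H_1,\,\cdot\,]+\sum_jh_jL[q_j],\qquad h_j\ge0,\qquad h=\sum_jh_j .
\end{equation}
Here $H_1$ is a fixed Hermitian operator of degree at most two, and the finitely many fixed $q_j$ have degree at most one. This covers errors in all amplitudes, phases and detunings, as well as heating and atomic dephasing. We claim that \emph{for small $\epsilon$ and $h$ every stationary state obeys}
\begin{equation}
g^{(2)}(0)\le C(\epsilon^2+h),
\label{robust}
\end{equation}
with $C$ independent of $\epsilon$ and the $h_j$.

The added terms change $\mathcal L^\dagger W_5$ by an operator of degree at most ten, with coefficients of order $|\epsilon|+h$. So Eq.~(\ref{drift}) persists. Time averages then have limit points, which are stationary, and every stationary state has $\av{W_5}\le C$. Define $J=\int_0^\infty\Phi_t(U)\,dt$. By Eq.~(\ref{expo}), $0\le J\le CU$ and $\mathcal L^\dagger J=-U$. Stationarity of $\av J$ gives
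\begin{equation}
\av U=i\epsilon\av{[H_1,J]}+\sum_jh_j\av{2q_j^\dagger Jq_j-q_j^\dagger q_jJ-Jq_j^\dagger q_j}.
\end{equation}
For any $O$ of degree at most two, $O^\dagger JO\le CW_5$. The Schwarz inequality then gives
\[
|\av{O^\dagger J}|\le\av{O^\dagger JO}^{1/2}\av J^{1/2}\le C\av U^{1/2}.
\]
Thus $\av U\le C|\epsilon|\av U^{1/2}+Ch$, which implies $\av{a^{\dagger2}a^2}\le C(\epsilon^2+h)$. As $\epsilon,h\to0$, the moment bound ensures that the stationary states have limit points. Each is stationary for $\mathcal L$ and hence equals $\rho_s$. By the same bound the photon number tends to $\bar n>0$, which proves Eq.~(\ref{robust}).

As an application, take the cavity-cooled setting (\ref{family}) and couple the motion weakly, at rate $\Gamma_0$, to a bath of occupation $\bar m$. This adds $\Gamma_0(\bar m+1)L[b]+\Gamma_0\bar mL[b^\dagger]$. For small $\Gamma_0(2\bar m+1)$,
\begin{equation}
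g^{(2)}(0)\le C\,\Gamma_0(2\bar m+1),
\end{equation}
where $C$ does not depend on temperature. The environment may be arbitrarily hot, provided that it heats the atom slowly.

\subsection{Delayed coincidence correlation}

A detector has a finite time resolution, so we also consider
\begin{equation}
g^{(2)}(\tau)=\av{a^\dagger(0)a^\dagger(\tau)a(\tau)a(0)}/\bar n^2
\end{equation}
in the state $\rho_s$. By Eq.~(\ref{jumps}), a detection resets the system exactly to $\ket G$. The regression theorem gives $g^{(2)}(\tau)=\rho_{33}(\tau)/p_D$, where $\rho(\tau)$ solves Eq.~(\ref{three}) with $\rho(0)=\ket G\bra G$. That equation and the positivity of $\rho$ imply
\[
\dot\rho_{22}+\dot\rho_{33}\le2\Omega\sqrt{\rho_{22}+\rho_{33}},\qquad
\dot\rho_{33}\le2\lambda\sqrt{\rho_{22}\rho_{33}} .
\]
The first inequality gives $\rho_{22}\le\Omega^2\tau^2$. The second then gives $\sqrt{\rho_{33}}\le\Omega\lambda\tau^2/2$. Hence, for every delay,
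\begin{equation}
g^{(2)}(\tau)\le\frac{\Omega^2\lambda^2}{4p_D}\,\tau^4 .
\label{tau}
\end{equation}
The no-jump amplitude is $(e^{A\tau})_{31}=\Omega\lambda\tau^2/2+O(\tau^3)$, so this bound is attained to leading order as $\tau\to0$. The dip is flatter than the $\tau^2$ dip of a coherently driven two-level system, because two coherent steps separate consecutive photons.

For a counting window of length $T$, the measured correlation is
\begin{equation}
g_T^{(2)}=\frac2{T^2}\int_0^T(T-\tau)\,g^{(2)}(\tau)\,d\tau\le\frac{\Omega^2\lambda^2T^4}{60\,p_D}.
\end{equation}
In the family (\ref{family}) the photon flux is $S=2\kappa\bar n=\tk/2$, which can take any value up to $\kappa/4$. Then
\begin{equation}
g_T^{(2)}\le\tfrac{32}{15}(ST)^4 .
\end{equation}
At fixed $\kappa$ and $T$, a small tolerance $g_T^{(2)}\le\varepsilon$ therefore permits the flux $S=(15\varepsilon/32)^{1/4}/T$. This improves the $\varepsilon^{1/3}$ scaling obtained for the same quantity in Ref.~\cite{Liu}.

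\section{Conclusion}

We have shown that the COM motion of a two-level atom can turn an approximate photon blockade into an exact one. With linear coupling to the cavity, an atom at rest never gives $g^{(2)}(0)=0$. A moving atom does so under the three conditions (\ref{match}), at any driving strength and with $\bar n$ arbitrarily close to one. Under condition (\ref{cool}) the blockade is reached from any initial temperature and is stable against weak heating and tuning errors.

The price is the phase-coherent control of six amplitudes. Cavity-assisted Raman transitions with resolved motional sidebands have been observed with trapped ions \cite{Stute}, so the required type of coupling is available. Our results are exact for the effective master equation (\ref{ME}). This equation neglects off-resonant sidebands, scattering from the eliminated Raman level, and the recoil that accompanies $\gamma>0$. The setting (\ref{family}) avoids the last of these, and the others will limit an experiment. We have also not evaluated the constants in Eqs.~(\ref{decay}) and (\ref{robust}), which would be needed for a quantitative error budget.

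\end{document}
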